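\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{block}[equation]{}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\TG}{\widetilde{\Gamma}}
\newcommand{\Si}{\Sigma}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\Spn}{\mathrm{Sp}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\cA}{\mathcal{A}}
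\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tat}{t\^ete-\`a-t\^ete }
\renewcommand{\epsilon}{\varepsilon}

\title[The space of mixed t\^ete-\`a-t\^ete graphs]{The space of mixed t\^ete-\`a-t\^ete graphs of a monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portilla Cuadrado and Sigur{\dh}sson determined which mapping classes are induced by a mixed \tat graph. We describe all the graphs that induce a given class. The filtration and the walk lengths can be prescribed if and only if they satisfy one explicit linear inequality for each periodic piece, and the graphs with these data then form a contractible manifold. The space of all graphs inducing the class is contractible as well. Both results hold equivariantly for every finite group of symmetries. For the monodromy of a function germ on a normal surface singularity, the possible lengths of the mixed safe walks are parametrized by an open face of the Lipman cone.
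\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A'Campo proposed in \cite{AC10} to encode the monodromy of a plane curve singularity by a metric on a spine of the Milnor fiber. The resulting \tat twists are freely periodic, and they were characterized by Graf \cite{Graf} and by A'Campo, Fern\'andez de Bobadilla, Pe Pereira and Portilla Cuadrado \cite{AFPP}. To reach monodromies of infinite order, the latter authors added to the spine a filtration $\G=\G^0\supset\dots\supset\G^d$ and walk lengths $\delta_0,\dots,\delta_d$. This is the notion of a mixed \tat graph.

Let $\Si$ be a compact connected oriented surface with $\partial\Si\neq\emptyset$ and $\chi(\Si)<0$. We call $\phi\in\MCG(\Si,\partial\Si)$ \emph{positive} if, for some $n\geq1$,
\begin{equation}\label{eq:positive}
\phi^n=\prod_{c\in\cE}T_c^{\,n\tau_c},\qquad \tau_c>0 .
\end{equation}
Here $T_c$ is the right-handed Dehn twist, and $\cE$ is a set of disjoint, non-contractible, pairwise non-isotopic simple closed curves which contains every boundary component. Portilla Cuadrado and Sigur{\dh}sson proved that the mixed \tat twists are the positive classes \cite[Theorem A]{PS}. Their proof builds a graph with one particular filtration, and the numbers $\delta_i$ are an output of the construction. It does not say which filtrations and walk lengths are possible, nor how two graphs with the same twist are related. In this work we answer both questions.

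The curves of $\cE$ cut $\Si$ into \emph{pieces}. We regard a curve $c\in\cE$ as an edge joining the pieces $u,v$ on its two sides, where the outer side of a boundary component is an extra vertex $*$. A \emph{level function} is a $\phi$-invariant function $L$ from the pieces and the curves to $\ZZ_{\geq0}$, extended by $L(*)=-1$, such that
\[
L(c)\geq\max\{L(u),L(v)\}\quad\text{and}\quad L(c)>\min\{L(u),L(v)\}
\]
for each edge. This is a variant of the filtering functions of \cite{PS}. A mixed \tat graph for $\phi$ with positive walk lengths has a level function as its \emph{type}: the level of a piece or curve is the largest $i$ such that it can be isotoped into a regular neighborhood of $\G^i$. Our first result is contained in Theorem \ref{thm:realization}.

\begin{thmA}\label{thm:A}
Let $\phi$ be positive, let $L$ be a level function with maximum $d$, and let $\delta_0,\dots,\delta_d$ be positive numbers. Put $\sigma_i=\delta_0+\dots+\delta_i$ and $\sigma_{-1}=0$. For a curve $c$ joining $u$ and $v$ put
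\begin{equation}\label{eq:lengths}
\ell_c=\frac{2\sigma_{L(c)}-\sigma_{L(u)}-\sigma_{L(v)}}{\tau_c}.
\end{equation}
Then $\phi$ is induced by a mixed \tat graph of type $L$ with walk lengths $\delta_0,\dots,\delta_d$ if and only if every piece $v$ satisfies
\begin{equation}\label{eq:main}
\sum_{L(e)>L(v)}\ell_e\;<\sum_{L(e)=L(v)}\ell_e ,
\end{equation}
where $e$ runs over the boundary circles of $v$. In that case the isotopy classes of such graphs form a contractible manifold. If $\phi$ is not freely periodic, this manifold is homeomorphic to a Euclidean space.
\end{thmA}

For the filtration used in \cite{PS}, the inequalities hold as soon as the ratios $\delta_{i+1}/\delta_i$ are small. So we recover the existence theorem of that paper, which our proof does not use. We also find that this filtration has the least possible depth (Corollary \ref{cor:depth}).

Next we let the filtration and the walk lengths vary. Let $\cX(\phi)$ be the space of isotopy classes of metric spines of $\Si$ that carry a mixed \tat structure inducing $\phi$. Here the depth is arbitrary and, as in the original definition, the $\delta_i$ need only be locally constant. The theorem of \cite{PS} says that $\cX(\phi)\neq\emptyset$ exactly when $\phi$ is positive. Theorem \ref{thm:contractible} strengthens it as follows.

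\begin{thmA}\label{thm:B}
If $\phi$ is positive, then $\cX(\phi)$ is contractible. More generally, every finite group of mapping classes centralizing $\phi$ has a non-empty contractible fixed set in $\cX(\phi)$.
\end{thmA}

In particular, any two mixed \tat graphs with the same twist can be deformed into each other through mixed \tat graphs with that twist.

For monodromies of singularities the walk lengths can be read from a resolution. Let $f$ be a reduced function germ on a normal surface singularity, with Milnor fiber $\Si$ and monodromy $\phi$. Let $E_j$ be the exceptional curves of a good embedded resolution and $m_j$ the multiplicity of $f$ along $E_j$. Each piece $v$ lies over one curve $E_{j(v)}$. In the situation of Theorem \ref{thm:A}, the mixed safe walks that start at the edges belonging to $v$ have total length $h(v)=\sigma_{L(v)}$.

\begin{thmA}\label{thm:C}
The functions $h$ that arise in this way are exactly the quotients $h(v)=n_{j(v)}/m_{j(v)}$, where $Z=\sum n_jE_j$ is a real cycle such that $Z\cdot E_j<0$ if a piece lies over $E_j$, and $Z\cdot E_j=0$ otherwise.
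\end{thmA}

The closest earlier result of this kind is in \cite{PS2}. There a related structure, called a gyrograph, is built for plane curves, with weights given by the Hironaka numbers. These are the quotients $n_j/m_j$ for the cycle of a generic linear function.

Our proofs rely on the spine construction of Penner and Bowditch--Epstein and on the Dehn--Thurston coordinates of metric ribbon graphs. On each piece we meet admissible ribbon graphs in the sense of Godin. Without conditions on their face lengths, these are known to model the mapping class group \cite{ES}. We need to prescribe all the face lengths, and for this we adapt the variational method of semi-discrete optimal transport \cite{AHA}.

The paper is organized as follows. Section \ref{sec:mcg} fixes notation and treats distance functions on the Nielsen graph. Section \ref{sec:spines} recalls the results on metric spines that we cite, and Section \ref{sec:admissible} deals with a single piece. In Section \ref{sec:mixed} we express the mixed \tat property in terms of cutting and gluing. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:realization} and \ref{sec:uniqueness}, and the second of these also extends them to relative graphs. Section \ref{sec:germs} contains the proof of Theorem \ref{thm:C} and an example.

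\section{The mapping class group and the Nielsen graph}\label{sec:mcg}

\begin{block}
We write $\MCG(\Si)$ for the group of orientation preserving homeomorphisms up to free isotopy. It acts by conjugation on the group $\MCG(\Si,\partial\Si)$, in which maps and isotopies fix the boundary pointwise. The stabilizer of $\phi$ is denoted by $\Cent(\phi)$.

Let $\phi$ be positive. A multitwist determines its curves and its exponents \cite[Chapter 3]{FM}. Hence $\cE$ and $\tau$ in \eqref{eq:positive} depend only on $\phi$, and they are preserved by $\Cent(\phi)$. We fix a finite subgroup $G\subset\Cent(\phi)$, possibly trivial. The word \emph{invariant}, used alone, refers to both $\phi$ and $G$.
\end{block}

\begin{notation}
Let $\cC\subset\cE$ be the set of interior curves, and let $P_v$, $v\in V$, be the pieces obtained by cutting along $\cC$. All of them have negative Euler characteristic. The \emph{Nielsen graph} $N$ has vertex set $V\cup\{*\}$ and edge set $\cE$. The half-edges at $v\in V$ are the boundary circles of $P_v$. For such a half-edge $e$, we denote by $v_e$ the vertex at the other end of its edge. A function on $\cE$ is also seen as a function on half-edges, and $\ell(O)$ stands for $\sum_{e\in O}\ell_e$.
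\end{notation}

\begin{definition}
Given $\ell\in\RR_{>0}^{\cE}$, give the edge $c$ of $N$ the length $\tau_c\ell_c$, and let $h_\ell:N\to\RR$ be the distance to $*$. A half-edge $e$ at $v\in V$ is \emph{incoming} if $h_\ell(v)=h_\ell(v_e)+\tau_e\ell_e$, that is, if $h_\ell$ decreases when one leaves $v$ along $e$. Otherwise it is \emph{outgoing}. These two sets of half-edges are denoted by $I_v(\ell)$ and $O_v(\ell)$. The first is never empty.
\end{definition}

\begin{block}\label{bl:distance}
Suppose that a continuous piecewise linear function on $N$ has slopes $\pm1$, vanishes at $*$, and has no other local minimum. Then it equals $h_\ell$. Indeed, it is $1$-Lipschitz, and from any point one can descend to $*$ with slope $-1$.
\end{block}

\begin{notation}
For $0<\eta\leq1$, let $\cW_\eta$ be the set of invariant $\ell\in\RR_{>0}^{\cE}$ with
\[
\ell(O_v(\ell))<\eta\,\ell(I_v(\ell))\quad\text{for all }v\in V .
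\]
Put $g_\eta(x)=\max\{x,\eta x\}$. Let $\cH_\eta$ be the set of invariant functions $h:V\to\RR$, extended by $h(*)=0$, such that
\begin{equation}\label{eq:super}
\sum_{e\text{ at }v}\tau_e^{-1}\,g_\eta\bigl(h(v_e)-h(v)\bigr)<0\quad\text{for all }v\in V .
\end{equation}
Since $g_\eta$ is convex, so is $\cH_\eta$. The elements of $\cH_1$ are the invariant strictly superharmonic functions on the network $N$ with resistances $\tau_c$. Finally, given $h$ and $\epsilon>0$, we define
\[
\ell^{h,\epsilon}_c=\tau_c^{-1}\max\{|h(u)-h(v)|,\epsilon\},
\]
where $u,v$ are the ends of $c$.
\end{notation}

\begin{lemma}\label{lem:cone}
The following hold.
\begin{enumerate}
\item[(a)] If $\ell\in\cW_\eta$, then $h_\ell|_V\in\cH_\eta$.
\item[(b)] If $B\subset\cH_\eta$ is compact and $\epsilon$ is small, then for all $h\in B$ the vector $\ell^{h,\epsilon}$ lies in $\cW_\eta$, and its distance function equals $h$ on $V$.
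\item[(c)] Let $\ell\in\RR_{>0}^{\cE}$ and $\epsilon\leq\min\tau_c\ell_c$. Along the segment from $\ell$ to $\ell^{h_\ell,\epsilon}$, no length increases and the distances from the vertices to $*$ do not change. Incoming half-edges remain incoming and keep their lengths.
\item[(d)] Every compact subset of $\cW_\eta$ can be contracted inside $\cW_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An incoming half-edge contributes $-\eta\ell_e$ to \eqref{eq:super}, and an outgoing one contributes at most $\ell_e$.

(b) Write $\ell=\ell^{h,\epsilon}$. Let $I'_v$ consist of the half-edges at $v$ with $h(v)-h(v_e)\geq\epsilon$, and let $O'_v$ consist of the others. The number $\ell(O'_v)-\eta\ell(I'_v)$ differs from the sum in \eqref{eq:super} by at most $2\epsilon\sum_e\tau_e^{-1}$. So it is negative for small $\epsilon$, uniformly on $B$. In particular $I'_v\neq\emptyset$ for all $v$, and following such half-edges gives a path of length $h(v)$ from $v$ to $*$. Since $h$ is $1$-Lipschitz, it is the distance to $*$, and then $I'_v=I_v(\ell)$.

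(c) An edge with ends $u,v$ never becomes shorter than $|h_\ell(u)-h_\ell(v)|$. The edges that have exactly this length are not changed, and they include all edges of shortest paths to $*$.

(d) Let $K\subset\cW_\eta$ be compact and let $B$ be the convex hull of $\{h_\ell|_V:\ell\in K\}$. By (a), it is a compact subset of $\cH_\eta$. Take $\epsilon$ small. The segments in (c) stay in $\cW_\eta$. They deform the inclusion of $K$ to the map $\ell\mapsto\ell^{h_\ell,\epsilon}$, which by (b) factors through the convex set $B$.
\end{proof}

\section{Metric spines}\label{sec:spines}

In this section $S$ is a compact connected oriented surface with $\partial S\neq\emptyset$ and $\chi(S)<0$.

\begin{block}
A \emph{metric spine} is a metric graph without univalent vertices, embedded in $S$ so that $S$ is a regular neighborhood of it. Each boundary component gives a closed walk in the spine, called a \emph{face}. Let $\cT(S)$ be the set of metric spines up to isotopy.

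By drawing an arc across each edge, weighted by the length of the edge, we identify $\cT(S)$ with the set of weighted arc systems that cut $S$ into disks. Let $\overline{\cT}(S)$ be the larger set in which a complementary region may also be a collar of a boundary component. The topology is that of convergence of the weight of every arc. Near a given point of $\overline{\cT}(S)$ only finitely many arcs occur.
\end{block}

\begin{block}\label{bl:voronoi}
Let $\Teich(S)$ be the Teichm\"uller space of complete hyperbolic metrics of finite area on the interior of $S$. Take $X\in\Teich(S)$ and a weight $p_b\geq0$ for each cusp $b$, not all zero. For a parabolic fixed point $\xi$ over $b$, let $x_\xi+\sqrt{-1}\,y_\xi$ be a half-plane coordinate in which $\xi=\infty$ and the stabilizer of $\xi$ is generated by the unit translation. Write $p_\xi=p_b$. The \emph{cell} of $\xi$ is the closed convex set
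\[
C_\xi=\{z\in\mathbb H^2: p_\xi\,y_\xi(z)\geq p_{\xi'}\,y_{\xi'}(z)\text{ for all }\xi'\}.
\]
The boundaries of the cells project to a graph in $X$. We measure an edge of $C_\xi$ with $p_\xi|dx_\xi|$; the two adjacent cells give the same result. The weighted arc system dual to this graph is denoted by $\Spn(X,p)$.
\end{block}

\begin{thm}[\cite{Pen,BE}; see also the introduction of \cite{Mon}]\label{thm:BE}
The map $(X,p)\mapsto\Spn(X,p)$ is a homeomorphism onto $\overline{\cT}(S)$. The subset $\cT(S)$ corresponds to strictly positive weights, and $p_b$ is the length of the face $b$.
\end{thm}

We write $X(\G)$ for the hyperbolic structure that corresponds to $\G\in\overline{\cT}(S)$. The construction only uses the metric, so it commutes with all mapping classes, including those that reverse orientation.

\begin{block}\label{bl:nielsen}
The fixed set in $\Teich(S)$ of a finite group of mapping classes, possibly reversing orientation, is non-empty and contractible \cite{Ker,Wol}. If the group preserves orientation, the fixed set is diffeomorphic to $\RR^{6g-6+2r}$. Here $g$ is the genus of the quotient orbifold and $r$ is its total number of cusps and cone points.
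\end{block}

\begin{block}\label{bl:gluing}
Let $\cC$ be any system of curves cutting $\Si$ into pieces $P_v$ of negative Euler characteristic, and let $\cE$ consist of $\cC$ and the boundary components. A family $(\G_v)\in\prod_v\cT(P_v)$ is \emph{matched} if the two faces along each $c\in\cC$ have the same length. Its face lengths then define a vector $\ell\in\RR_{>0}^{\cE}$. Let $\cM$ be the space of matched families.

Cutting $\Si$ along the graphs $\G_v$ leaves one annulus $U_c$ for each $c\in\cE$, which we call a \emph{tube}. A \emph{gluing} of the family is a choice, up to isotopy, of product structures $U_c\cong\RR/\ell_c\ZZ\times[0,1]$ that are isometric on the faces. For $t\in\RR^{\cC}$, let $\tw_t$ be the operation that shears the product structure of each $U_c$ to the right by the distance $t_c$. This action is simply transitive on the gluings of a given family. If $t\in\RR^{\cE}$, the boundary coordinates are ignored. The Dehn twist $T_c$ acts as the shear of $U_c$ by $\ell_c$, and $g\circ\tw_t=\tw_{g_*t}\circ g$ for any $g\in\MCG(\Si)$ preserving $\cC$.

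The vertical segments of a gluing form a measured foliation. When it is Whitehead equivalent to the foliation by arcs dual to a metric spine $\G$, we identify the gluing with $\G$. Not every gluing is a spine.
\end{block}

\begin{thm}[Dehn--Thurston coordinates]\label{thm:DT}
Every $\G\in\cT(\Si)$ is a gluing of a unique matched family $\cut(\G)$, and this gluing is unique. The set of all gluings can be identified with $\cM\times\RR^{\cC}$, over $\cM$, so that $\tw_t$ is translation by $t$ and the inclusion $\cT(\Si)\subset\cM\times\RR^{\cC}$ is a topological embedding.
\end{thm}

This is the usual theorem, applied to a pants decomposition containing $\cC$. The twist coordinates along $\cC$ give the factor $\RR^{\cC}$, and the other coordinates, together with the boundary lengths, describe the matched family. We refer to \cite[Expos\'e 6]{FLP}, and to \cite[Section 2]{ABC} for the setting of metric ribbon graphs.

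\section{Admissible spines}\label{sec:admissible}

Let $P$ be a surface as in the previous section. We split its set of boundary components as $I\sqcup O$, with $I\neq\emptyset$.

\begin{definition}
A spine of $P$ is \emph{$O$-admissible} if its faces in $O$ are pairwise disjoint embedded circles. The edges that do not lie on these circles are called \emph{inner}. We denote by $\cA\subset\cT(P)$ the set of $O$-admissible metric spines, and by $\cA_\ell$ the subset with face lengths $\ell$.
\end{definition}

\begin{block}\label{bl:admissible}
Admissibility means that no vertex has two corners belonging to faces in $O$. This persists when a vertex is expanded to a tree, so $\cA$ is open in $\cT(P)$. For $\Spn(X,p)$ it means that the cells $C_\xi$ lying over $O$ are pairwise disjoint.

Every face in $I$ contains an inner edge. Otherwise it would run around one circle of $O$, all vertices of that circle would be bivalent, and $P$ would be an annulus. Moreover, $\ell(I)-\ell(O)$ is twice the total length of the inner edges. So $\ell(O)<\ell(I)$ on $\cA$.
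\end{block}

\begin{lemma}\label{lem:monotone}
All weights below are strictly positive.
\begin{enumerate}
\item[(a)] If $\Spn(X,p)$ is $O$-admissible, $p'=p$ on $O$ and $p'\geq p$ on $I$, then $\Spn(X,p')$ is $O$-admissible.
\item[(b)] For every compact $Q\subset\Teich(P)$ there is $\eta\in(0,1]$ such that, for any splitting $I\sqcup O$, the spine $\Spn(X,p)$ is $O$-admissible whenever $X\in Q$ and $p(O)<\eta\,p(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When $p$ is replaced by $p'$, the cells over $O$ can only shrink.

(b) For a cusp $i$, let $y_i:X\to\RR_{>0}$ be the maximum of the $y_\xi$ with $\xi$ over $i$. By compactness there is $\kappa>0$ such that $y_i\geq\kappa$ on every horocycle $\{y_\xi=1\}$, for all $i$ and all $X\in Q$. Let $r$ be the number of cusps and $\eta=\min\{1,\kappa/r\}$. If $i\in I$ has the largest weight and $\xi$ lies over $O$, then $p_iy_i\geq\kappa\,p(I)/r>p_\xi$ on $\{y_\xi=1\}$. So $C_\xi$ misses this horocycle. It is convex and contains a small horoball at $\xi$, hence it lies in $\{y_\xi>1\}$. These horoballs are pairwise disjoint by the collar lemma for cusps.
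\end{proof}

\begin{prop}\label{prop:piece}
Let $\ell\in\RR_{>0}^{I\sqcup O}$ satisfy $\ell(O)<\ell(I)$, and let $F\subset\MCG(P)$ be a finite group preserving $O$ and $\ell$. Then the fixed set $\cA_\ell^F$ is non-empty and contractible.
\end{prop}

\begin{proof}
If $O=\emptyset$, this follows from Theorem \ref{thm:BE} and \ref{bl:nielsen}. Assume $O\neq\emptyset$. We show that $\cA^F$ is non-empty and contractible, and then we construct an $F$-equivariant retraction $\cA\to\cA_\ell$.

\emph{Step 1: doubling.} Let $\hat P$ be the double of $P$ along $O$, with reflection $\iota$. Push the circles of an admissible spine onto $O$ and double. This gives a metric spine of $\hat P$ fixed by $\iota$.

Conversely, let $\Spn(X,p)\in\cT(\hat P)$ be fixed by $\iota$. Then $p$ is symmetric and $X$ is the double of a hyperbolic surface with geodesic boundary $O$. No cusp is fixed by $\iota$, so each point over $O$ lies in at least two cells. Hence $\Spn(X,p)$ contains $O$, and it is the double of an admissible spine.

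Doubling is linear in the edge lengths, and its inverse is cutting along $O$. So we get an $F$-equivariant homeomorphism
\[
\cA\cong\Teich(\hat P)^{\iota}\times\RR_{>0}^{I},
\]
whose second component records the lengths of the faces in $I$. By \ref{bl:nielsen}, applied to $F\times\langle\iota\rangle$, the space $\cA^F$ is non-empty and contractible.

\emph{Step 2: distributing the circles among the faces in $I$.} Let $\G\in\cA$ correspond to $(X,q)$. Let $\nu$ be the length measure of $\G$ on the geodesics $O\subset X$, rescaled on each circle $o$ so that its mass there is $\ell_o$. For $i\in I$, let $a_i>0$ be the fraction of the length of the face $i$ that lies on inner edges. With $y_i$ as in the previous proof, define for $\theta\in\RR^I$
\[
\Phi(\theta)=\int_O\max_{i\in I}\,(\theta_i+\log y_i)\,d\nu+\sum_{i\in I}\bigl(a_i\exp\theta_i-\ell_i\theta_i\bigr).
\]
This function is strictly convex. If $M=\max_i\theta_i$, then for a constant $C$
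\[
\Phi(\theta)\geq\sum_{i\in I}\ell_i(M-\theta_i)+(\min_i a_i)\exp M-\bigl(\ell(I)-\ell(O)\bigr)M-C .
\]
Since $\ell(I)>\ell(O)$, the right-hand side tends to $+\infty$ with $|\theta|$. So $\Phi$ has a unique minimum $\theta$. Put $p_i=\exp\theta_i$, and let $\G'\in\cA$ correspond to $(X,p)$.

Outside the finitely many vertices of $\G'$, the maximum in the integral is attained by a single index. Therefore $\Phi$ is differentiable, and the minimum is characterized by
\begin{equation}\label{eq:critical}
\nu(O_i)+a_ip_i=\ell_i\qquad(i\in I),
\end{equation}
where $O_i$ is the part of $O$ that borders the face $i$ of $\G'$.

\emph{Step 3: adjusting the lengths.} Let $\beta_i>0$ be the length of the part of the face $i$ of $\G'$ that lies on inner edges, and put $\mu=\min_i a_ip_i/\beta_i$. We define a new metric on $\G'$. An edge in $O$ gets its $\nu$-measure as length, and the length of each inner edge is multiplied by $\mu$. Call the result $\G''\in\cA$. Its faces $o\in O$ have length $\ell_o$, and by \eqref{eq:critical} its faces $i\in I$ have length at most $\ell_i$. By Lemma \ref{lem:monotone}(a), applied on $P$,
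\[
\Psi(\G):=\Spn\bigl(X(\G''),\ell\bigr)\in\cA_\ell .
\]
If $\G\in\cA_\ell$, then $p=q$ solves \eqref{eq:critical} and $\mu=1$. Thus $\G''=\G$ and $\Psi(\G)=\G$. No choices were made, so $\Psi$ is $F$-equivariant.

It remains to check continuity. Parametrize the geodesics $O$ continuously in $X$. At a point of $O$ which is not a vertex, the two cells that contain it do not change under a small perturbation of the metric and the weights. By dominated convergence, the density of $\nu$ varies continuously in $L^1$, and the $a_i$ vary continuously. Hence $\Phi$ depends continuously on $\G$, and so does its unique minimum. The same observation shows that the $\nu$-measures of the edges of $\G'$ vary continuously, arc by arc. So $\G''$ and $\Psi(\G)$ are continuous in $\G$.
\end{proof}

\section{Mixed t\^ete-\`a-t\^ete graphs}\label{sec:mixed}

\begin{definition}[\cite{AFPP}, {\cite[Section 5]{PS}}]
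A \emph{filtered spine} of depth $d$ is a metric spine $\G$ of $\Si$ with non-empty subgraphs $\G=\G^0\supset\dots\supset\G^d$, all of whose vertices have valency at least two. We set $\G^{d+1}=\emptyset$. \emph{Walk lengths} are locally constant functions $\delta_i:\G^i\to\RR_{\geq0}$ with $\delta_0>0$.

A \emph{mixed safe walk} from a generic point of $\G^k\setminus\G^{k+1}$ starts in one of the two directions and has stages $i=0,\dots,k$. Stage $i$ continues inside $\G^i$ for the distance given by $\delta_i$, turning right at each vertex. The pair $(\G^\bullet,\delta_\bullet)$ is a \emph{mixed \tat graph} if the two walks from any such point can be completed and end at a common point of $\G^k\setminus\G^{k+1}$.
\end{definition}

\begin{block}[Towers]\label{bl:tower}
Let $\TG^i$ be the disjoint union of the faces of $\G^i$, seen as oriented metric circles. Let $\Lambda_i$ be its quotient obtained by identifying the two sides of each closed edge that is not in $\G^{i+1}$. In other words, $\Lambda_i$ is $\G^i$ cut along $\G^{i+1}$. It is a ribbon graph with two kinds of faces. The \emph{lower} faces form $\TG^i$. The \emph{upper} faces are disjoint embedded circles, and they form a copy of $\TG^{i+1}$.

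The mapping cylinder $R_i$ of $\TG^i\to\Lambda_i$ is a surface with boundary $\TG^i\sqcup\TG^{i+1}$. We call the components of $\TG^i\times[0,1]$ the \emph{cylinders of level $i$}, and $R_0\cup\dots\cup R_d$ the \emph{tower}. The tower is identified with $\Si$ so that $R_i\cup\dots\cup R_d$ is a regular neighborhood of $\G^i$. The vertical segments of the cylinders join up to the arcs dual to $\G$.

This construction can be reversed. Suppose we are given metric ribbon graphs $\Lambda_0,\dots,\Lambda_d$ with all valencies at least two. In each of them, let a set of upper faces be chosen which are disjoint embedded circles, with none for $\Lambda_d$. Attach cylinders to the other faces, and glue the free ends of the cylinders of $\Lambda_{i+1}$ isometrically onto the upper faces of $\Lambda_i$, so as to obtain an oriented surface. Put $\G^d=\Lambda_d$, and obtain $\G^i$ by attaching $\Lambda_i$ to $\G^{i+1}$ along the map $\TG^{i+1}\to\G^{i+1}$. The result is a filtered spine with the given tower. In particular, if we cut a tower along horizontal circles and reglue it with rotations, we obtain another tower.
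\end{block}

\begin{block}[The twist]\label{bl:sheared}
Let $\delta'$ assign a real number to each cylinder. A homeomorphism of the tower is \emph{sheared by $\delta'$} if it is the identity on $\partial\Si$ and maps each cylinder to a cylinder $K$ of the same level by
\[
(x,t)\longmapsto(\rho(x)+t\,\delta'(K),\,t),
\]
where $\rho$ is an orientation preserving isometry. The orientations are such that positive shears are right-handed.

The pair $(\G^\bullet,\delta_\bullet)$ is a mixed \tat graph if and only if there is a homeomorphism sheared by $\delta_\bullet$, and this homeomorphism is the mixed \tat twist. This restates condition I$'$ in \cite[Section 5]{PS} and the diagram that follows it. Indeed, on level $i$ the formula records the position of the walk from $x$ after a fraction $t$ of stage $i$. It descends to $\Lambda_i$ exactly when the two walks from each generic point of $\G^i\setminus\G^{i+1}$ meet again in that set.
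\end{block}

\begin{block}[Tubes of a tower]\label{bl:tubes}
Let $\G_v$ be those components of the graphs $\Lambda_i$ that are not circles. They have negative Euler characteristic, and their complement consists of tubes, each a chain of cylinders. The vertical segments exhibit $\G$ as a gluing of the matched family $(\G_v)$, in the sense of \ref{bl:gluing}.

Put $L(v)=i$ if $\G_v\subset\Lambda_i$, and let $L(c)$ be the largest level of a cylinder in the tube $U_c$. The coordinate $i+t$ has no local minimum outside $\partial\Si$. Hence a tube from $u$ to $v$ first ascends through the levels $L(u)+1,\dots,L(c)$ and then descends through the levels $L(c),\dots,L(v)+1$. One of the two lists may be empty. In particular, a face $e$ of $\G_v$ is lower if and only if $L(e)=L(v)$.

It also follows that $R_i\cup\dots\cup R_d$ is, up to isotopy, a regular neighborhood of the union of the pieces and curves with $L\geq i$. So $L$ is the type defined in the introduction. Moreover, $\G$ and $L$ determine $\G^i$, as the union of the closed geodesics of $\G$ that are homotopic into this subsurface.
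\end{block}

\begin{lemma}\label{lem:shear}
Let $\psi$ be sheared by $\delta'$. Let $w_c$ be the sum of $\delta'$ over the cylinders of $U_c$, and let $\bar w$ be the average of $w$ over the orbits of $\psi$. Then $\psi\G=\tw_w\G$, and $\psi^n=\prod_cT_c^{\,n\bar w_c/\ell_c}$ in $\MCG(\Si,\partial\Si)$ for some $n\geq1$.
\end{lemma}

\begin{proof}
The map $\psi$ permutes the $\G_v$ isometrically. The product structure that it carries to $U_c$ is the original one sheared by $w_c$. This gives the first formula. Each $\G_v$ has a finite isometry group, so some power $\psi^n$ is the identity on all of them. It then preserves each tube, fixes its boundary, and shears it by $n\bar w_c$.
\end{proof}

For a mixed \tat graph we write $w$ for the sums associated with $\delta_\bullet$. The twist permutes the components of $R_i\cup\dots\cup R_d$, and hence those of $\G^i$. We denote by $\bar\delta_i$ the average of $\delta_i$ over the orbits. The sums associated with $\bar\delta_\bullet$ are $\bar w$.

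\begin{lemma}\label{lem:necessary}
Let $(\G^\bullet,\delta_\bullet)$ be a mixed \tat graph with twist $\phi$. Without changing $\G$ or $\phi$, and without increasing the depth, we can arrange that all $\bar\delta_i$ are strictly positive. When they are, the following hold.
\begin{enumerate}
\item[(a)] The class $\phi$ is positive, the cores of the tubes are the curves $\cE$ of \eqref{eq:positive}, $\bar w_c=\tau_c\ell_c$, and $L$ is a level function.
\item[(b)] The upper faces of $\G_v$ are the elements of $O_v(\ell)$, so $\G_v$ is $O_v(\ell)$-admissible. If the $\delta_i$ are constant, then $h_\ell(v)=\delta_0+\dots+\delta_{L(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\delta_i$ vanishes on the union $K$ of an orbit of components of $\G^i$. Then $i\geq1$. For $j\geq i$, replace $\G^j\cap K$ by $\G^{j+1}\cap K$, with the walk length $\delta_{j+1}$. The new tower is obtained by collapsing the vertical segments of the cylinders of level $i$ over $K$. The twist permutes these segments, so it descends to a sheared homeomorphism of the new tower, in the same mapping class. The number of cylinders has decreased, so after finitely many steps all $\bar\delta_i$ are positive.

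Now all $\bar w_c$ are positive, and (a) follows from Lemma \ref{lem:shear} and \ref{bl:tubes}. On a cylinder of level $i$ consider the function $\bar\delta_0+\dots+\bar\delta_{i-1}+t\bar\delta_i$, where $\bar\delta_j$ is evaluated at the component of $R_j\cup\dots\cup R_d$ that contains the cylinder. These functions glue continuously, and they descend to a function on $N$. It has slopes $\pm1$ for the edge lengths $\bar w_c=\tau_c\ell_c$, and its only local minimum is $*$. By \ref{bl:distance} it equals $h_\ell$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $\phi$ be positive. Let $\G^\bullet$ be a filtered spine whose tubes have cores $\cE$ and whose function $L$ is $\phi$-invariant. Let $\delta_\bullet$ be walk lengths, with sums $w$. Assume that $\phi\G=\tw_w\G$, and that $w_b=\tau_b\ell_b$ for every boundary component $b$. Then $(\G^\bullet,\delta_\bullet)$ is a mixed \tat graph with twist $\phi$.
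\end{lemma}

\begin{proof}
By Theorem \ref{thm:DT}, the family $\cut(\G)$ is fixed by $\phi$. So $\phi$ has a representative, equal to the identity on $\partial\Si$, which permutes the $\G_v$ isometrically. It maps each tube to a tube, isometrically on the boundary. On each tube it is therefore isotopic, relative to the boundary, to a linear shear. Let $w'_c$ be the amount of the shear with target $U_c$.

Since $L$ is $\phi$-invariant, corresponding tubes are made of cylinders of the same levels. Hence, for any $\delta'$ with sums $w'$, the class $\phi$ has a representative sheared by $\delta'$. By Lemma \ref{lem:shear} we have $\tw_{w'}\G=\tw_w\G$, so $w'=w$ on $\cC$. Comparing the second formula of that lemma with \eqref{eq:positive} gives $w'_b=\tau_b\ell_b=w_b$ on the boundary. So we may take $\delta'=\delta_\bullet$, and \ref{bl:sheared} applies.
\end{proof}

\section{Realization theorem}\label{sec:realization}

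From now on $\phi$ is positive. The group generated by $\phi$ and $G$ acts on $\bigsqcup_vP_v$ through a finite group of mapping classes, because $\phi$ commutes with $G$ and $\phi^n$ acts trivially. Let $F_v\subset\MCG(P_v)$ be the image of the stabilizer of $v$. Let $g_v$ and $r_v$ be the invariants of the quotient orbifold as in \ref{bl:nielsen}. Choose a set $V_0\subset V$ of orbit representatives, and let $k$ be the number of orbits in $\cC$.

\begin{thm}\label{thm:realization}
Let $L$ be an invariant level function with maximum $d$, and let $\delta_0,\dots,\delta_d$ be positive numbers. Consider the isotopy classes, fixed by $G$, of mixed \tat graphs of type $L$ with walk lengths $\delta_i$ and twist $\phi$. They exist if and only if \eqref{eq:main} holds for every piece. In that case they form a contractible manifold of dimension
\[
k+\sum_{v\in V_0}(6g_v-6+2r_v).
\]
If $\cC\neq\emptyset$, this manifold is homeomorphic to a Euclidean space.
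\end{thm}

We first prove a lemma that reduces the problem to the pieces. Let $\cX_0(\phi)\subset\cX(\phi)$ consist of the spines for which the $\delta_i$ can be taken to be positive constants. Let $\cY\subset\cM$ be the space of invariant matched families in which each $\G_v$ is $O_v(\ell)$-admissible, where $\ell$ is the vector of face lengths of the family. Let $\cP$ be the set of all gluings of families in $\cY$. For such a gluing put
\[
\Theta(\G)=\tw_{-\tau\ell}(\phi\G),\qquad\text{where }\tau\ell=(\tau_c\ell_c)_c .
\]

\begin{lemma}\label{lem:bundle}
Every element of $\cP$ is a metric spine. The set $\cX_0(\phi)^G$ is the common fixed set of $\Theta$ and $G$ in $\cP$. There is a homeomorphism $\cX_0(\phi)^G\cong\cY\times\RR^k$ whose first component is $\cut$.
\end{lemma}

\begin{proof}
Take a gluing in $\cP$. Map $\Si$ onto $N$ by collapsing $\partial\Si$ to $*$, each $\G_v$ to $v$, and the horizontal circles of $U_c$ to the points of the edge $c$. Let $H:\Si\to\RR$ be the composition of this map with $h_\ell$. Choose any numbers
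\begin{equation}\label{eq:heights}
0=\sigma_{-1}<\sigma_0<\dots<\sigma_d=\max H
\end{equation}
which include the values of $h_\ell$ at all vertices and at all local maxima.

For $i\geq0$, the set $\Lambda_i=H^{-1}(\sigma_i)$ is a disjoint union of circles and of graphs $\G_v$. Declare a face to be upper if $H$ increases on that side. A circle has at most one upper face. The upper faces of $\G_v$ are those in $O_v(\ell)$, which are disjoint embedded circles. Between consecutive sets $\Lambda_i$ the surface consists of cylinders. By \ref{bl:tower}, the gluing is the tower of a filtered spine $\G^\bullet$.

The function $L$ of this tower is invariant because $\ell$ is. The constants $\delta_i=\sigma_i-\sigma_{i-1}$ have sums $w=\tau\ell$. So if $\Theta(\G)=\G$, then $\G\in\cX_0(\phi)$ by Lemma \ref{lem:sufficient}. Conversely, let $\G\in\cX_0(\phi)^G$. Then $w=\bar w$, and Lemmas \ref{lem:shear} and \ref{lem:necessary} give $\G\in\cP$ and $\Theta(\G)=\G$.

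By Theorem \ref{thm:DT} we have $\cP\cong\cY\times\RR^{\cC}$. Since $\tau\ell$ is invariant, $\Theta$ commutes with $G$, and $\Theta^n=\tw_{-n\tau\ell}\circ\phi^n$ is the identity by \eqref{eq:positive}. So $\Theta$ and $G$ generate a finite group. It acts continuously on $\cP$ and affinely on each fiber, with linear parts given by the permutations of $\cC$. Averaging a continuous section gives a continuous fixed section. The fixed points in each fiber are the translates of this section by the invariant vectors of $\RR^{\cC}$, which form a space of dimension $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Suppose that such a graph exists. By \ref{bl:tubes}, the sum $w_c$ is the numerator in \eqref{eq:lengths}. By Lemma \ref{lem:necessary}(a), the face lengths of the $\G_v$ are then given by \eqref{eq:lengths}. The upper faces of $\G_v$ are those with $L(e)>L(v)$, so \eqref{eq:main} follows from \ref{bl:admissible}.

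Now assume \eqref{eq:main}, and define $\ell$ by \eqref{eq:lengths}. Consider the function on $N$ which, along each edge $c$ from $u$ to $v$, rises with slope $1$ from $\sigma_{L(u)}$ to $\sigma_{L(c)}$ and then falls with slope $-1$ to $\sigma_{L(v)}$. By \eqref{eq:main}, each $v\in V$ has a half-edge with $L(e)=L(v)$, so it is not a local minimum. By \ref{bl:distance} this function is $h_\ell$. Therefore $O_v(\ell)=\{e:L(e)>L(v)\}$, and \eqref{eq:main} reads $\ell(O_v(\ell))<\ell(I_v(\ell))$.

The given numbers $\sigma_i$ are an allowed choice in \eqref{eq:heights}. So every element of $\cX_0(\phi)^G$ with lengths $\ell$ carries a structure of type $L$ with walk lengths $\delta_i$, and this structure is unique by \ref{bl:tubes}. By Lemma \ref{lem:bundle}, the graphs in the statement form the space
\[
M\times\RR^k,\qquad M=\prod_{v\in V_0}\cA_\ell(P_v)^{F_v},
\]
where $\cA_\ell(P_v)$ refers to the set $O_v(\ell)$. By Proposition \ref{prop:piece}, $M$ is non-empty and contractible. By \ref{bl:admissible}, it is open in $\prod_{v\in V_0}\Teich(P_v)^{F_v}$. This gives the dimension.

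Finally, let $k\geq1$. The dimension of $M$ is even. If it is at most $2$, then $M$ is a point or a plane. If it is at least $4$, we use the following theorem of Stallings \cite{Sta}: a product of two contractible open PL manifolds of positive dimension is a Euclidean space, provided that its dimension is at least $5$.
\end{proof}

Let $D(v)+1$ be the least number of edges in a path from $v$ to $*$. For an edge with ends $u,v$, put $D(c)=1+\min\{D(u),D(v)\}$. Then $D$ is an invariant level function. It is the type of the graphs constructed in \cite{PS}.

\begin{cor}\label{cor:depth}
There is a $G$-invariant mixed \tat graph of type $D$ with twist $\phi$ whenever the ratios $\delta_{i+1}/\delta_i$ are small enough. The least depth of a mixed \tat graph with twist $\phi$ is $\max D$.
\end{cor}

\begin{proof}
If $D(v)=i$, the left-hand side of \eqref{eq:main} is zero or a fixed multiple of $\delta_{i+1}$, and the right-hand side is a fixed positive multiple of $\delta_i$. This proves the first claim.

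Now take any graph with twist $\phi$, reduced as in Lemma \ref{lem:necessary}. Each $\G_v$ has a lower face, so each $v$ has a neighbor of smaller level. By induction on the level, $L(v)\geq D(v)$. Hence $L(c)\geq D(c)$ as well.
\end{proof}

\begin{cor}\label{cor:super}
Let $G$ be trivial. The functions $v\mapsto\delta_0+\dots+\delta_{L(v)}$ given by the mixed \tat graphs with twist $\phi$ and positive constant walk lengths are exactly the elements of $\cH_1$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:bundle}, \ref{bl:admissible} and Proposition \ref{prop:piece}, the vectors $\ell$ that occur are the elements of $\cW_1$. Now apply Lemma \ref{lem:necessary}(b) and Lemma \ref{lem:cone}(a),(b).
\end{proof}

\section{Uniqueness theorem}\label{sec:uniqueness}

\begin{thm}\label{thm:contractible}
The spaces $\cX(\phi)^G$ and $\cX_0(\phi)^G$ are non-empty and contractible.
\end{thm}

The proof uses two lemmas. The first makes the walk lengths constant. The second deals with the main difficulty, which is that the sets $O_v(\ell)$ jump as $\ell$ varies.

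\begin{lemma}\label{lem:average}
The space $\cX(\phi)^G$ deformation retracts onto $\cX_0(\phi)^G$.
\end{lemma}

\begin{proof}
Let $\G\in\cX(\phi)^G$, with a structure $(\G^\bullet,\delta_\bullet)$ reduced as in Lemma \ref{lem:necessary}. Then $\G\in\cP$, $\phi\G=\tw_w\G$ and $\bar w=\tau\ell$. By Theorem \ref{thm:DT}, the vector $w|_{\cC}$ is determined by $\G$, depends continuously on it, and is $G$-invariant. The same is then true of the unique $q\in\RR^{\cC}$ that has sum zero on every $\phi$-orbit and satisfies $q-\phi_*q=w-\bar w$.

Put $\G_s=\tw_{sq}\G$ for $s\in[0,1]$. This spine is fixed by $G$, and
\[
\phi\G_s=\tw_{(1-s)w+s\bar w}\,\G_s .
\]
It is obtained by regluing the tower of $\G^\bullet$, so it has a filtration with the same cylinders. By Lemma \ref{lem:sufficient}, the walk lengths $(1-s)\delta_\bullet+s\bar\delta_\bullet$ make it a mixed \tat graph with twist $\phi$. We have $\Theta(\G_1)=\G_1$, so $\G_1\in\cX_0(\phi)^G$ by Lemma \ref{lem:bundle}. If $\G$ already lies in $\cX_0(\phi)^G$, then $q=0$.
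\end{proof}

\begin{lemma}\label{lem:compact}
Every compact subset $K\subset\cY$ can be contracted inside $\cY$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BE}, a point of $\cY$ is an invariant pair $(X,\ell)$, with $X=(X_v)\in\prod_v\Teich(P_v)$, such that each $\G_v=\Spn(X_v,\ell)$ is $O_v(\ell)$-admissible. For a point of $K$ we write $h=h_\ell$ and $w=\tau\ell$. Let $w_{\min}>0$ be the minimum of all the $w_c$ over $K$. We will move $K$ into a region where the outgoing faces are so short that admissibility is automatic.

\emph{Step 1: shortening outgoing faces.} Fix $v$. Call $r=(r_e)_{e\text{ at }v}$ \emph{allowed} for $(X,\ell)\in K$ if
\[
\max\{h(v)-h(v_e),0\}/w_e\leq r_e\leq1\quad\text{for all }e .
\]
In particular $r_e=1$ on $I_v(\ell)$. Let $r\cdot\G_v$ be obtained by multiplying the length of each edge by the factors $r_e$ of the faces on its two sides. This only rescales the disjoint circles of $O_v(\ell)$, possibly to points, so $r\cdot\G_v\in\overline{\cT}(P_v)$. The points of $K$ together with their allowed $r$ form a compact set. Hence all the structures $X(r\cdot\G_v)$ lie in a compact set $Q_v\subset\Teich(P_v)$.

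If all $r_e$ are positive, then $r\cdot\G_v$ is $O_v(\ell)$-admissible. Its faces in $O_v(\ell)$ have length $r_e\ell_e$, and the others have length at most $\ell_e$. By Lemma \ref{lem:monotone}(a),
\begin{equation}\label{eq:early}
\Spn\bigl(X(r\cdot\G_v),(r_e\ell_e)_e\bigr)\text{ is }O_v(\ell)\text{-admissible}.
\end{equation}

\emph{Step 2: the constants.} Let $Q$ be the set of invariant points of $\prod_vQ_v$. By \ref{bl:nielsen}, it can be contracted inside a compact set $Q'\supset Q$ of invariant points. Choose $\eta$ as in Lemma \ref{lem:monotone}(b), for all the projections of $Q'$ at once. Then
\begin{equation}\label{eq:box}
Q'\times\cW_\eta\subset\cY .
\end{equation}
Choose $0<\epsilon\leq w_{\min}$ so that, for every $v$,
\begin{equation}\label{eq:epsilon}
3\epsilon\sum_{e\text{ at }v}\tau_e^{-1}<\eta\,w_{\min}/\max_c\tau_c .
\end{equation}

\emph{Step 3: moving the lengths.} We define a path $\ell^t$ starting at $\ell$, in two stages. The first stage is the segment from $\ell$ to $\ell'=\ell^{h,\epsilon}$. For the second stage, put
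\[
\lambda_s(x)=\min\{1,\exp((s-x)/\epsilon)\}.
\]
Take $N$ with the edge lengths $\tau\ell'$, and multiply its length element by $\lambda_s\circ h_{\ell'}$. The new edge lengths define $\tau\ell^t$. The parameter $s$ decreases from an upper bound for $\sum_cw_c$ on $K$ down to $0$.

By Lemma \ref{lem:cone}(c), $h_{\ell'}=h$ on $V$ and $O_v(\ell^t)\subset O_v(\ell)$ during the first stage. By \ref{bl:distance}, the distance function during the second stage is $\int_0^{h_{\ell'}}\lambda_s$, so $O_v(\ell^t)=O_v(\ell')$ there.

A time is \emph{early} for $v$ if it belongs to the first stage, or to the second stage with $s\geq h(v)$. It is \emph{late} for $v$ if it belongs to the second stage with $s\leq h(v)$. At an early time, the vertex $v$ and all the vertices below it are still at their original distances from $*$. Since no length has increased, the vector $r^t=(\ell^t_e/\ell_e)_{e\text{ at }v}$ is allowed.

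Consider a late time and put $\lambda=\lambda_s(h(v))$. The edge of any $e\in I_v(\ell)$ lies below the height $h(v)$, so $\tau_e\ell^t_e\geq w_{\min}\lambda$. For $e\in O_v(\ell')$ there are two cases. If $\tau_e\ell'_e=\epsilon$, the edge lies above the height $h(v)-\epsilon$, so $\tau_e\ell^t_e\leq3\epsilon\lambda$. Otherwise $h_{\ell'}$ increases along the whole edge, and
\[
\tau_e\ell^t_e\leq\int_{h(v)}^\infty\lambda_s(x)\,dx=\epsilon\lambda .
\]
By \eqref{eq:epsilon}, at every late time for $v$ we get
\begin{equation}\label{eq:late}
\ell^t(O_v(\ell^t))<\eta\,\ell^t(I_v(\ell^t)).
\end{equation}

\emph{Step 4: moving the hyperbolic structures.} At early times for $v$, put $X_v^t=X(r^t\cdot\G_v)$. At late times, keep $X_v^t$ equal to its value at $s=h(v)$. The pair $(X^t,\ell^t)$ is invariant, and it depends continuously on $t$ and on the point of $K$. Moreover $X^t\in Q$.

The spine $\Spn(X_v^t,\ell^t)$ is $O_v(\ell^t)$-admissible. At early times this follows from \eqref{eq:early}, since $O_v(\ell^t)\subset O_v(\ell)$. At late times it follows from \eqref{eq:late} and the choice of $\eta$. So we have a homotopy of $K$ inside $\cY$.

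The final time is late for every $v$, so the homotopy ends in $Q\times\cW_\eta$. By \eqref{eq:box}, we can now contract the first factor inside $Q'$, and the second by Lemma \ref{lem:cone}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contractible}]
By Lemmas \ref{lem:bundle} and \ref{lem:average}, both spaces are homotopy equivalent to $\cY$. This space is non-empty by Corollary \ref{cor:depth}, and weakly contractible by Lemma \ref{lem:compact}.

Near any of its points, $\cY$ is defined by a Boolean combination of finitely many linear equations and inequalities in the weights of finitely many arcs. So small balls in $\cY$ are star-shaped. A finite-dimensional, locally contractible, separable metric space is an absolute neighborhood retract, and for such spaces weak contractibility implies contractibility \cite{Hu}.
\end{proof}

\begin{block}[Relative graphs]\label{bl:relative}
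The realization theorem of \cite{PS} also has a relative form. There $\partial\Si=\partial^1\Si\sqcup A$ with $\partial^1\Si\neq\emptyset$, the class $\phi$ lies in $\MCG(\Si,\partial^1\Si)$, and the circles of $A$ are part of the graph. Positivity is defined by \eqref{eq:positive}, where $\cE$ contains the components of $\partial^1\Si$ and no curve parallel to $A$. The group $G$ is assumed to preserve $A$. We consider the filtrations for which each circle of $A$ is either contained in $\G^i$ or disjoint from it, and is never a whole component of $\G^i$. The graphs constructed in \cite{PS} are of this kind.
\end{block}

\begin{cor}
Theorem \ref{thm:contractible} holds for these relative graphs. So does Theorem \ref{thm:realization}, if invariant lengths $\ell_a>0$ are also prescribed for the circles of $A$ and are added to the left-hand side of \eqref{eq:main} at the corresponding pieces.
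\end{cor}

\begin{proof}
In \ref{bl:tower}, omit the faces in $A$ from $\TG^i$. A circle of $A$ contained in $\G^i\setminus\G^{i+1}$ becomes an upper face of $\Lambda_i$ to which nothing is glued. By the assumptions in \ref{bl:relative}, it is disjoint from the other upper faces and it belongs to one of the graphs $\G_v$. There is no tube for it.

In Section \ref{sec:mcg}, regard a circle $a\subset A\cap\partial P_v$ as an extra half-edge at $v$ which is always outgoing and plays no role in $h_\ell$. Set $v_a=v$ and $\tau_a=1$, so that $\ell_a^{h,\epsilon}=\epsilon$. In the second stage of Step 3 in Lemma \ref{lem:compact}, multiply its length by $\lambda_s(h(v))$. It then satisfies the same estimates as the other outgoing half-edges. With these conventions the proofs are unchanged.
\end{proof}

\section{Monodromies of function germs}\label{sec:germs}

\begin{block}\label{bl:model}
We keep the notation of Theorem \ref{thm:C} and recall the standard model of the monodromy \cite{AC75,MM}. Remove from $E_j$ small disks around the double points of the total transform of $\{f=0\}$. The part $\Si_j$ of the Milnor fiber over what remains is a cyclic cover of degree $m_j$, and the monodromy acts on it as a generator of the deck group. Over a double point with multiplicities $m,m'$ there are $\gcd(m,m')$ annuli. For sufficiently divisible $n$, the map $\phi^n$ is the identity on every $\Si_j$, and it makes $n\gcd(m,m')/(mm')$ right-handed twists on each of these annuli.
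\end{block}

The computation below is the familiar identification of the intersection form with a Laplacian on the dual graph; compare \cite{BFP,Che}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $N'$ be the graph whose vertices are $*$ and the components of the $\Si_j$, and whose edges are the annuli of \ref{bl:model}. Give each edge the resistance $\gcd(m,m')/(mm')$. The annuli with contractible core lie in disks, so they form trees in $N'$. The other annuli fall into parallel families, one for each $c\in\cE$, and the resistances in a family add up to $\tau_c$. Hence $N'$ is obtained from $N$ by subdividing edges and attaching trees. In particular each $v\in V$ is a vertex of $N'$, which defines $j(v)$.

A $\phi$-invariant function $h$ on $V$, with $h(*)=0$, extends uniquely to a function on $N'$ that is harmonic at the new vertices. The extension is linear along the subdivided edges and constant on the trees, so the Laplacian at the vertices of $V$ does not change. It is invariant, so it takes a single value $n_j/m_j$ on the components of $\Si_j$. Put $Z=\sum n_jE_j$, and assign $m=1$ and $n=0$ to the branches of the strict transform.

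The annuli over a double point have total conductance $mm'$. Therefore the Laplacians at the components of $\Si_j$, which are all equal, add up to
\[
\sum_{i\sim j}m_im_j\Bigl(\frac{n_i}{m_i}-\frac{n_j}{m_j}\Bigr)=m_j\sum_{i\sim j}n_i-n_j\sum_{i\sim j}m_i=m_j\,(Z\cdot E_j).
\]
Here the sums run over the double points on $E_j$, and we used $m_jE_j^2+\sum_{i\sim j}m_i=0$. So $h\mapsto Z$ is a bijection from $\cH_1$ onto the set of cycles in the statement. We conclude by Corollary \ref{cor:super}.
\end{proof}

\begin{example}
Let $f=(y^2-x^3)^2-4x^5y-x^7$, a branch with two Puiseux pairs. Its minimal resolution has two adjacent rupture components, of multiplicities $12$ and $26$, and the strict transform meets the second one. The Milnor fiber consists of a piece $v_0$ that contains the boundary $b$, and of two one-holed tori. The tori are exchanged by the monodromy and are attached to $v_0$ along curves $c_1,c_2$. By \ref{bl:model}, we have $\tau_b=1/26$ and $\tau_{c_1}=\tau_{c_2}=1/156$.

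The least depth is $1$. For the type $D$, formula \eqref{eq:lengths} gives $\ell_b=26\,\delta_0$ and $\ell_{c_i}=156\,\delta_1$. The only non-trivial inequality is the one at $v_0$, namely $312\,\delta_1<26\,\delta_0$. So a graph of this type with walk lengths $\delta_0,\delta_1$ induces the monodromy for some choice of metric if and only if
\[
0<\delta_1<\delta_0/12 .
\]
Both quotient orbifolds have $g=0$ and $r=3$, and $k=1$. Thus for each such pair the graphs form a line.

The ratio $(\delta_0+\delta_1)/\delta_0$ of the two total walk lengths ranges over the interval $(1,13/12)$. A generic linear function vanishes to orders $2$ and $4$ on the two rupture components, so the upper end of the interval is the ratio of the Hironaka numbers $2/12$ and $4/26$.
\end{example}

\end{document}
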